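# The unitary highest weight modules of quantum groups on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the unitary highest weight modules of $U_q(\mathfrak g)$ for every simple Lie algebra of rank at least two, every real form $E_i^*=\pm F_i$, and every $q=e^{i\pi/\ell}$ with $\ell>1$ real and $\ell\ne2$. For a fixed integral highest weight, the unitary values of $\ell$ form a half-line together with a finite arithmetic progression. Isolated points occur even for $F_4$ and $E_8$, which have no Hermitian real form. The classification answers three questions of Steinacker.

## 1. Results

### 1.1 Setting

Let $\mathfrak g$ be simple of rank at least two. Write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights in Bourbaki's numbering, $\theta$ for the highest root, $P^+$ for the dominant integral weights, and $P^\vee$ for the coweight lattice. Normalize $(\theta,\theta)=2$, and put $d_\beta=(\beta,\beta)/2$ and $d_i=d_{\alpha_i}$.

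Fix a real number $\ell>1$. Put $q^x=e^{i\pi x/\ell}$ and $s(x)=\sin(\pi x/\ell)$. On a vector of weight $\mu$, the generators of $U_q(\mathfrak g)$ satisfy
$$[E_i,F_j]=\delta_{ij}\,s((\mu,\alpha_i))/s(d_i).$$

Let $L_\ell(\lambda)$ be the irreducible module with real highest weight $\lambda$. Given signs $\varepsilon_i$, call it *$\varepsilon$-unitary* if it has an inner product with orthogonal weight spaces and $E_i^*=\varepsilon_iF_i$. *Unitary* means that all $\varepsilon_i=1$. At roots of unity, the $\varepsilon$-unitary modules are the irreducible unitary representations of the real forms of $U_q^{fin}$ studied in [S2].

For $z\in P^\vee$, shifting all weights by $\ell z$ multiplies $\varepsilon_i$ by $(-1)^{(z,\alpha_i)}$. So all choices of signs reduce to one, as observed in [S2].

### 1.2 Previous work

Wenzl [We2] proved unitarity in the closed fundamental alcove. Steinacker [S2] proved it when the Weyl module stays irreducible along the arc from $1$ to $q$, in particular when $(\lambda+\rho,\theta)\le\ell+1$. Further families for $\mathfrak{so}(3,2)$, including the singletons, appear in [DM, FHT, S1].

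At $q=1$, the unitary highest weight modules were classified by Enright–Howe–Wallach [EHW] and Jakobsen [Ja]. The parallel problem for Hecke algebras is treated in [Jo, We1, St, BNS], and the modular counterparts of our isolated modules in type $A$ appear in [MP]. I know of no earlier classification for general $\mathfrak g$ with $|q|=1$, $q\ne1$.

Steinacker left three questions open:

1. What are all the unitary modules?
2. Are the isolated classical unitary highest weight modules limits of quantum ones?
3. Can other series of classical representations be obtained as limits?

### 1.3 The classification

For $\lambda\in P^+$ put
$$m=m(\lambda)=(\lambda,\theta),\qquad \Delta(\lambda,\mu)=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big).$$

Suppose $m\ge2$. Let $\lambda^{(0)}=\lambda$, and let $\lambda^{(k+1)}$ be the dominant Weyl conjugate of $\lambda^{(k)}-\theta$. Let $r$ be the least $k$ with $m(\lambda^{(k)})<m$. Define
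$$\ell_k=\frac{\Delta(\lambda,\lambda^{(k)})}{k},\qquad \mathcal W(\lambda)=\{\ell_1,\dots,\ell_{r-1}\}\cup[\ell_r,\infty).\tag{1}$$

For $m=1$ put $\mathcal W(\lambda)=(1,\infty)$, with two exceptions. For $F_4$, put $\mathcal W(\omega_4)=[3/2,\infty)$. For $C_N$ and $\lambda=\omega_a$ with $a\ge2$, use the set in (1) with $r=\lfloor a/2\rfloor$ and $\ell_k=(N-a+1+k)/2$.

**Theorem 1.** *Let $\ell>1$ and $\ell\neq2$. The $\varepsilon$-unitary irreducible highest weight modules are the one-dimensional modules $L_\ell(\ell z)$, $z\in P^\vee$, and the modules $L_\ell(\lambda+\ell z)$, where $z\in P^\vee$ satisfies $(-1)^{(z,\alpha_i)}=\varepsilon_i$ and one of the following holds:*

1. *$\lambda\in P^+$, $0<m(\lambda)<\ell$, and $\ell\in\mathcal W(\lambda)$.*
2. *$\mathfrak g=C_N$ with $N\ge2$, $\ell\in\mathbb Z$, and $\lambda=(\ell-\frac12)\omega_N$ or $\lambda=\omega_{N-1}+(\ell-\frac32)\omega_N$.*

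*All these modules are finite-dimensional.*

In types $A,B,D,E$ the inner products of roots are integers, so up to $q\mapsto q^{-1}$ this covers every $|q|=1$ with $q^4\ne1$. In types $C,F,G$ it uses the principal values of $q^{1/2}$ and $q^{1/3}$. The other branches, and $\ell=2$, are not treated.

We shall see that $\ell_k=\ell_1+(k-1)c$, and that $r=1$ for every weight with $m\geq2$ outside the following table. Coordinates are the usual $\epsilon$-coordinates.

| Row | $\mathfrak g$ | $\lambda$ | $\ell_1-m$ | $r$ | $c$ |
|---|---|---|---|---|---|
| 1 | $A_{N-1}$ | largest coordinate occurs $a$ times, smallest $b$ times | $N-a-b$ | $\min(a,b)$ | $1$ |
| 2 | $B_N$; $D_N$ | largest absolute value occurs $a\ge2$ times | $2(N-a)+1$; $2(N-a)$ | $\lfloor a/2\rfloor$ | $2$ |
| 3 | $C_N$ | $m$ occurs $a$ times, $m-1$ occurs $b$ times | $N-a-b/2$ | $a$ | $1/2$ |
| 4 | $B_N$; $D_N$ | $m\omega_1$ | $0$ | $2$ | $N-\frac32$; $N-2$ |
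| 5 | $F_4$ | $m\omega_4$ | $2$ | $2$ | $5/2$ |
| 6 | $E_6$ | $i\omega_1+j\omega_6$, $i,j\ge1$ | $4$ | $2$ | $3$ |
| 7 | $E_7$ | $i\omega_6+j\omega_7$, $i\ge1$ | $8$ | $2$ | $4$ |
| 8 | $E_8$ | $i\omega_1$ | $16$ | $2$ | $6$ |
| 9 | $E_6$ | $m\omega_1$ or $m\omega_6$ | $0$ | $2$ | $3$ |
| 10 | $E_7$ | $m\omega_7$ | $0$ | $3$ | $4$ |

For example, in type $E_8$ we have $\mathcal W(\omega_1)=\{18\}\cup[24,\infty)$, whereas the explicit bound in [S2] gives $\ell\ge30$.

### 1.4 The classical limit

**Theorem 2.**

*(a) Let $\alpha_j$ have coefficient $1$ in $\theta$, and let $\varepsilon_i=(-1)^{\delta_{ij}}$. Let $\eta$ be a real weight that is dominant integral at the nodes $i\ne j$. The classical module $L(\eta)$ is unitary for this Hermitian real form if and only if $L_\ell(\eta)$ is $\varepsilon$-unitary for all large $\ell\in\mathbb Z-(\eta,\alpha_j)$.*

*(b) Suppose not all $\varepsilon_i$ equal $1$. Take irreducible $\varepsilon$-unitary highest weight modules along a sequence $\ell\to\infty$, each having a weight in a fixed bounded set. Then the real form is Hermitian. Along a subsequence, a fixed generator of the centre of $\mathfrak k$ is positive on all their weights.*

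By (a), every classical unitary highest weight module is a limit of finite-dimensional unitary quantum modules. For rational $\eta$, which includes all isolated points, the limit runs through roots of unity. By (b), only positive energy representations can arise as limits with convergent weights.

## 2. Forms on Weyl modules

For $\lambda\in P^+$, let $V(\lambda)=V_\ell(\lambda)$ be the Weyl module of Lusztig's divided power algebra. Its character is $\chi(\lambda)$, and we extend $\chi$ to all integral weights by Weyl's formula. In the canonical basis, the contravariant form is real symmetric, analytic in $1/\ell$, and positive definite at $\ell=\infty$.

In Sections 2–5, $L(\lambda)$ means $V(\lambda)$ modulo the radical of this form. This agrees with Section 1 whenever $(\lambda,\alpha_i)<\ell$ for all $i$. Indeed, the higher Serre relations [Lu, §7.1] express $F_i^{(n)}F_j$ through the elements $F_i^{(k)}F_jF_i^{(n-k)}$ with $kd_i\le|(\alpha_i,\alpha_j)|<\ell$. By induction on length, the span of the ordinary monomials applied to the highest vector is therefore stable under all divided powers.

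### 2.1 The sum formula

Write $\Lambda=\lambda+\rho$. For $x>0$ define
$$S(x)=\sum_{\substack{\beta>0,\ n\ge1\\(\Lambda,\beta)-nd_\beta=x}}\chi(\lambda-n\beta).$$
A nonzero term equals $\pm\chi(\mu)$, where $\mu<\lambda$ is dominant and $\Delta(\lambda,\mu)=nx$.

Let $X_0=L(\lambda),X_1,\dots$ be the layers of the Jantzen filtration. Jantzen's sum formula says
$$\sum_\mu\operatorname{ord}_\ell\big(\det V(\lambda)_\mu\big)e^\mu=\sum_j j\operatorname{ch}X_j=\sum_{M\ge1}S(M\ell).\tag{2}$$

The versions in [APW] and [AK, §7] restrict the order of $q$, so we recall Andersen's argument, which does not need this. Work over the discrete valuation ring at $q$. The derived induction functors $H^i$ preserve finite generation, have Euler character $\chi$, and satisfy Kempf vanishing and Serre duality; for arbitrary order see [An, RH]. Thus $H^\bullet(w_0\cdot\lambda)$ is the Weyl lattice, in top degree, and $H^\bullet(\lambda)$ is its dual, in degree zero.

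For $\alpha$ simple and $k=(\mu,\alpha^\vee)\ge0$, the rank one map $H^1_\alpha(s_\alpha\cdot\mu)\to H^0_\alpha(\mu)$ multiplies the weight $\mu-n\alpha$ by the Gaussian binomial ${k\brack n}_\alpha$. Induce these maps and compose them along a reduced word for $w_0$. The Euler characters of the lengths of their cones add. So the cokernel of the composite has length character
$$\sum_{\beta>0}\sum_{n=1}^{k_\beta}\operatorname{ord}{k_\beta\brack n}_\beta\chi(\lambda-n\beta),\qquad k_\beta=(\Lambda,\beta^\vee)-1.$$
This vanishes at the weight $\lambda$, so the composite is the contravariant form up to a unit. Pairing $n$ with $k_\beta+1-n$ gives (2).

For $\mu\neq\lambda$, let $n_{\lambda\mu}\in\{0,1\}$ be the multiplicity of $\chi(\mu)$ in $\chi(\theta)\chi(\lambda)$. By Brauer's formula, the terms of $S(x)$ with $n=1$ add up to
$$\sum_{\Delta(\lambda,\mu)=x}n_{\lambda\mu}\chi(\mu).$$
By [PRV], $\lambda^{(1)}$ is the smallest constituent of this product. Hence, for $m\ge2$,
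$$n_{\lambda\mu}=1\ \Longrightarrow\ \Delta(\lambda,\mu)\le\ell_1,\quad\text{with equality exactly for }\mu=\lambda^{(1)}.\tag{3}$$
In particular, the terms with $n=1$ cancel when $x>\ell_1$. Smallest constituents play a similar role at $q=1$ in [EJ].

### 2.2 Signatures

For a module $X$ with a nondegenerate contravariant form, let $\mathcal N(X)=\sum_\mu n_-(X_\mu)e^\mu$, where $n_-$ is the negative index. Put $\mathcal N(\lambda)=\mathcal N(L(\lambda))$. The next lemma uses Vogan's deformation method [Vo, §3].

**Lemma 3.** *The character $\mathcal N(\lambda)$ is an integer combination of Weyl characters. In particular it is Weyl invariant. Moreover:*

*(a) Suppose $L(\mu)$ occurs in the radical of $V(\lambda)$, or $\chi(\mu)$ occurs in $\chi(\lambda)-\operatorname{ch}L(\lambda)$ or in $\mathcal N(\lambda)$. Then $\mu<\lambda$ and $\Delta(\lambda,\mu)\ge\ell$.*

*Now let $\mu<\lambda$ be dominant, with $\Delta=\Delta(\lambda,\mu)<2\ell$.*

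*(b) Both $[V(\lambda):L(\mu)]$ and the coefficient of $\chi(\mu)$ in $\chi(\lambda)-\operatorname{ch}L(\lambda)$ equal $n_{\lambda\mu}$ if $\Delta=\ell$, and vanish otherwise.*

*(c) The coefficient of $\chi(\mu)$ in $\mathcal N(\lambda)$ is $0$ if $n_{\lambda\mu}=0$. It is $\pm1$ if $n_{\lambda\mu}=1$ and $\Delta>\ell$.*

*Proof.* Induct on $\lambda$, for all $\ell$ at once. Expand the right side of (2) in simple characters. By induction, only the terms with $M=n=1$ contribute in the range $\Delta<2\ell$. This proves (b), and (a) except for $\mathcal N$. It also shows that each factor in (b) lies in $X_1$.

For any $X$ with a nondegenerate form, $\mathcal N(X)$ is a sum over the composition factors $L(\kappa)$, each contributing $\mathcal N(\kappa)$ or $\operatorname{ch}L(\kappa)-\mathcal N(\kappa)$. To see this, take a simple submodule $Y$. Either it splits off orthogonally, or it is isotropic and $\mathcal N(X)=\operatorname{ch}Y+\mathcal N(Y^\perp/Y)$.

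Now decrease the parameter from $\infty$ to $\ell$. On the two sides of a reducibility point $x$, the signatures of the Weyl module are those of $\bigoplus X_j$ and $\bigoplus(-1)^jX_j$. By induction, a factor $L_x(\kappa)$ of a layer $j\geq1$ contributes $0$ or $\chi(\kappa)$, up to Weyl characters $\chi(\mu)$ with $\Delta(\lambda,\mu)\ge2x$. This proves the first assertion and the rest of (a).

The coefficient in (c) can therefore change only at $x=\Delta$, and only if $n_{\lambda\mu}=1$. In that case it changes by $\pm1$ across $x$, because the factor lies in $X_1$. ∎

**Lemma 4.**

*(a) If $S(x)=0$ for all $x>\ell$, then $L(\lambda)$ is unitary. This holds when $(\Lambda,\theta)\le\ell+1$.*

*(b) Suppose $\ell<x_0<2\ell$ and $S(x_0)=\pm\chi(\mu)$. Suppose that for every other $x\ge\ell$, each $\chi(\kappa)$ in $S(x)$ has $\Delta(\lambda,\kappa)>\Delta(\lambda,\mu)$. Then $L(\lambda)$ is not unitary.*

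*(c) Suppose $m<\ell$ and $(\mu,\alpha)>0$ for a root $\alpha$. If $L(\lambda)_{\mu-\alpha}$ is positive definite, so is $L(\lambda)_\mu$.*

*Proof.* Part (a) follows from (2) by continuity, and from $(\Lambda,\beta)-d_\beta\le(\Lambda,\theta)-1$.

In (b), the determinant at weight $\mu$ has exactly one zero on $[\ell,\infty]$, and that zero is simple. So the determinant is negative at $\ell$.

In (c), Weyl invariance lets us take $\alpha$ simple. Since $m<\ell$, the module is an orthogonal sum of definite $\alpha$-strings. Every string through $\mu$ passes through $\mu-\alpha$. ∎

### 2.3 Restriction

Let $\mathfrak l$ be a standard Levi subalgebra and $L=L(\lambda)$. An *$\mathfrak l$-type* of $L$ is the weight of a nonzero $\mathfrak l$-singular vector. By duality, the types are also the weights of the coinvariants
$$L\Big/\sum_{i\in\mathfrak l,\ n\ge1}F_i^{(n)}L.$$
The module $V(\lambda)$ has an $\mathfrak l$-Weyl filtration, with higher weights occurring first [Lu, Ch. 27]. So every type is the highest weight of a classical $\mathfrak l$-constituent of $\chi(\lambda)$. The highest vector of $L$ generates $L_{\mathfrak l}(\lambda)$, and every $\mathfrak l$-dominant conjugate of $\lambda$ is a type.

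**Lemma 5.**

*(a) If $L$ is unitary, then $L_{\mathfrak l}(\nu)$ is unitary for every type $\nu$. The converse holds provided $L_\nu$ is positive definite for every $\mathfrak g$-dominant type $\nu$.*

*(b) Suppose $m<\ell$ and $\mathfrak l$ omits one node $j$. Define the level of $\mu$ as the coefficient of $\alpha_j$ in $\lambda-\mu$. Then each type of level $k+1$ equals $\nu-\beta$, where $\nu$ is a type of level $k$ and $\beta$ is a root with $\alpha_j$-coefficient $1$.*

*Proof.* (a) The first assertion is clear. For the converse, we prove that $L_\mu$ is positive by descending induction on $\mu$. By Weyl invariance and the hypothesis, we may assume that $\mu$ is not a type. Then $L_\mu$ lies in the $\mathfrak l$-submodule generated by the higher weight spaces. These are positive, so this submodule is generated by orthogonal singular vectors of positive norm. Its form is therefore positive semidefinite, and it is nondegenerate on $L_\mu$.

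(b) Under the adjoint action of $U_q(\mathfrak l)$, the operator $F_jK_j$ generates a quotient $Y$ of $V_{\mathfrak l}(-\alpha_j)$. Level $k+1$ is a quotient of $Y\otimes(\text{level }k)$. This tensor product is generated under lowering operators by $Y$ tensored with lifts of the coinvariants of level $k$. ∎

## 3. The lower bound

**Proposition 6.** *Let $m\ge2$. Then*
$$\ell_1=m+\sigma,\qquad \sigma=\sum_{\{\alpha,\alpha'\}}\min\big(1,(\lambda,\alpha),(\lambda,\alpha')\big),\tag{4}$$
*where the sum runs over unordered pairs of roots with $\alpha+\alpha'=\theta$. If $\ell>2$, $\ell\ge m$, and $L(\lambda)$ is unitary, then $\ell\ge\ell_1$.*

*Proof.* The dominant conjugate of $\nu$ has inner product $\frac12\sum_{\alpha>0}|(\nu,\alpha)|$ with $\rho$. Apply this to $\lambda$ and $\lambda-\theta$. The quadratic term of $\Delta$ and the root $\theta$ together contribute $m$. A pair with values $y+y'=m$ contributes
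$$\min(1,y)+\min(1,y')-1=\min(1,y,y').$$
This proves (4).

By Lemma 3(c) with $\mu=\lambda^{(1)}$, it suffices to prove $\ell_1<2\ell$. We induct on the rank. In rank two, $\sigma\le2$, which is enough.

In higher rank, choose a conjugate $\Psi\ni\theta$ of a Levi subsystem as follows. We record the numbers of long and short pairs.

| $\mathfrak g$ | pairs | $\Psi$ | pairs in $\Psi$ |
|---|---|---|---|
| $A_N$ | $(N-1,0)$ | $A_{N-1}$ | $(N-2,0)$ |
| $B_3$ | $(2,1)$ | $A_2$ | $(1,0)$ |
| $B_N$, $N\ge4$ | $(2N-4,1)$ | $B_{N-1}$ | $(2N-6,1)$ |
| $C_N$ | $(0,N-1)$ | $C_{N-1}$ | $(0,N-2)$ |
| $D_N$ | $(2N-4,0)$ | $D_{N-1}$ | $(2N-6,0)$ |
| $E_6,E_7,E_8$ | $10,16,28$ | $D_5,E_6,E_7$ | $6,10,16$ |
| $F_4$ | $(4,3)$ | $B_3$ | $(2,1)$ |

The stabilizer of $\theta$ in the Weyl group is transitive on the pairs of each length. Averaging over it, we can choose $\Psi$ so that its pairs contribute $\sigma_\Psi\ge(\sigma-1)/2$.

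Conjugate $\Psi$, with its positive roots, to a standard Levi subsystem. The corresponding conjugate of $\lambda$ is a type, so induction gives $\ell\ge m+\sigma_\Psi$. Hence $2\ell\ge2m+\sigma-1>\ell_1$. ∎

## 4. The half-line and the gaps

**Proposition 7.** *Let $m\ge2$.*

*(i) $S(x)=0$ for $x>\ell_r$.*

*(ii) $L(\lambda)$ is not unitary if $\ell_k<\ell<\ell_{k+1}$ for some $1\le k<r$.*

We prove this case by case, verifying the table of Section 1 along the way. The coordinates of $\Lambda$ are called *entries*. In type $D$ we may assume $\lambda_N\ge0$.

### 4.1 Rows 1–3

Put $p=\lambda_1$. In type $A$, use $\mathfrak{gl}_N$ and normalize $\lambda_N=-p$. Define
$$e(\lambda)=\#\{i:|\lambda_i|<p\}\quad(A,B,D),\qquad e(\lambda)=\sum_i\min(2,p-\lambda_i)\quad(C).$$
Let $\ell_*=2p,\ 2p+1,\ p,\ 2p$ in types $A,B,C,D$ respectively. Up to reordering, $\lambda^{(1)}$ is obtained as follows:

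- In type $A$, replace $(p,-p)$ by $(p-1,1-p)$.
- In types $B,D$, replace $(p,p)$ by $(p-1,p-1)$.
- In type $C$, replace $p$ by $p-2$.

Together with (4), this gives
$$\ell_1=\ell_*+c\,e(\lambda),\qquad e(\lambda^{(1)})=e(\lambda)+2.\tag{5}$$
Iterating gives the stated $r$ and $\ell_k$.

Deleting coordinates equal to $p$, or to $-p$ in type $A$, is a Levi restriction and preserves $e$. So for (ii) it suffices to treat the last gap, with $a=b=r$ in type $A$ and $a=2r$ in types $B,D$. In that gap $\ell_r<\ell+2<2\ell$.

**Type A.** By symmetry assume $a\le b$. Then $\ell_r=\Lambda_1-\Lambda_{N-b+1}-1$. A term of $S(x)$ has $x\in\mathbb Z$ and replaces two entries $y,z$ by $z+x,\ y-x$, where $y-x>z$.

The last $b$ entries are consecutive. If $x\ge\ell_r$, then $y-x$ repeats one of them unless $x=\ell_r$ and $y=\Lambda_1$. This proves (i).

If $a=b$ and $x=\ell_r$, then $z+x$ repeats one of the first $a$ entries unless $z=\Lambda_N$. Thus $S(\ell_r)=\pm\chi(\lambda^{(r)})$, and Lemma 4(b) gives (ii).

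**Types B and D.** The first $a$ entries form a block $T,T-1,\dots,H$. All other entries are at most $H-2$. We have $\ell_r=T+H-1$ for $a$ even, and $\ell_r=T+H-2$ for $a$ odd.

For a long root $\epsilon_i\pm\epsilon_k$ with $i<k$, put $y=\Lambda_i$ and $z=\pm\Lambda_k$. Its term has $x\in\mathbb Z$ and makes the replacement
$$(y,z)\longmapsto(x-z,\ x-y),\qquad x-y<z.\tag{6}$$
If $x\ge T+H-2$, then $z$ lies in the block. A nonzero term then requires $x-y<H$, and either $x=2z$ or $x-z<H$. Consequently:

- For $x\ge T+H$ there is no nonzero term.
- For $x=T+H-1$ we need $y=T$ and $x=2z$. This happens exactly when $a$ is even, and gives $\pm\chi(\lambda^{(r)})$.
- For $x=T+H-2$ and $a$ even, only $(y,z)=(T,T-1)$ remains. It has $n=2r$.

A short root in type $B$ replaces an entry $y>x$ by $2x-y$, where $x\in\frac12\mathbb Z$. Here $H\ge3/2$. If $x>\ell_r$, then $x\ge T$, so there is no such term. If $a=2r\ge4$ and $x>\ell_r-2$, then $2x-y\ge T-2$ repeats an entry.

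This proves (i). Since $2r(\ell_r-1)>r\ell_r$ for $r\geq2$, Lemma 4(b) gives (ii).

**Type C.** Put $T=\Lambda_1$. Let $g_1>g_2$ be the two largest integers in $[1,T]$ that are not entries. Then $2\ell_r=T+g_2$.

A long root replaces $y>x$ by $2x-y$, and requires $x\in\mathbb Z$. A short root acts by (6) with $2x$ in place of $x$, and requires $2x\in\mathbb Z$. When $x$ is an entry, the long term for $y$ cancels the short term for $(y,x)$, because they differ by a transposition.

Let $x\ge\ell_r$. In a nonzero term, $2x-y$ must be $g_1$ or $g_2$.

If $2x-y=g_1$, every integer in $(g_1,y)$ is an entry. So only the cancelling pair can occur.

If $2x-y=g_2$, then $y=T$ and $x=\ell_r$. Exactly one term survives: the long term if $x=g_1$, and the short term with $2x-z=g_1$ otherwise. It equals $\pm\chi(\lambda^{(r)})$. This proves (i), and Lemma 4(b) gives (ii).

### 4.2 Weights outside the table

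Here we check that $r=1$ and that all terms with $n\ge2$ and $x>\ell_1$ vanish.

**Types $B,D$ with $\lambda_1>\lambda_2>0$, and $F_4$ with $\lambda_2>0$.** Let $k$ be maximal with $\lambda_k=\lambda_2$. Then $\lambda^{(1)}$ is conjugate to $\lambda-\epsilon_1-\epsilon_k$, and $r=1$.

We have $\ell_1=\Lambda_1+\Lambda_k-1$, except in types $B,F$ with $\lambda_2=\frac12$. In that case $\ell_1=\Lambda_1-\frac12$, or $\ell_1=\Lambda_1-1$ for the weight $\omega_3$ of $F_4$.

For a long root, the new entry $x-y$ in (6) is at least $\Lambda_k$, or at least $0$ in the exceptional case. It is also less than $z\le\Lambda_2$. So it repeats an entry, or is zero in type $B$ or $F$, and the term vanishes. For a short root, $n\ge2$ would give $x\le\Lambda_1-1\le\ell_1$.

**Type $G_2$.** If $\lambda$ is nonzero at the long node, then $\lambda^{(1)}=\lambda-\theta$ and $\ell_1=(\Lambda,\theta)-1$, so there are no terms.

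Otherwise $m(\lambda^{(1)})=m-1$ and $\ell_1=m+\min(1,m/3)$. The values of $\Lambda$ on long positive roots are $m+3,\ m+2,\ 1$. On short roots they are at most $(2m+5)/3$. The only possible term has $m=2$, $\beta=\theta$, $n=2$, and $\Lambda-2\theta$ is singular.

**Type $E$.** In the extended Dynkin diagram, let $Q$ be the component of the affine node in $\{0\}\cup\{i:(\lambda,\alpha_i)=0\}$. Outside the table, $Q$ is a chain $0,i_1,\dots,i_k$. Put $\beta_j=\theta-\alpha_{i_1}-\dots-\alpha_{i_j}$. Then $\lambda^{(1)}=\lambda-\beta_k$ and $r=1$, and $x>\ell_1$ means $x\ge(\Lambda,\theta)-k$.

If $\beta=\beta_j$, then $x=(\Lambda,\beta_{j'})$ for some $j'>j$. So $\Lambda-n\beta$ is orthogonal to the root $\beta_j-\beta_{j'}$.

For any other $\beta$, the affine root $\alpha_0+\theta-\beta$ has connected support that leaves $Q$. Hence
$$(\Lambda,\theta-\beta)\ge\delta+1,\tag{7}$$
where $\delta$ is the distance from $0$ to the complement of $Q$. The three diagrams give $k-\delta\le2$, so $n\le1$.

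### 4.3 Rows 4–8

In these five rows put, respectively,
$$2\zeta=2\omega_1,\quad 2\omega_4,\quad \omega_1+\omega_6,\quad \omega_6,\quad \omega_1.$$
There is a standard subsystem $\Sigma$ orthogonal to $\lambda$ and $\zeta$. It has type $B_{N-1}$ or $D_{N-1}$ in row 4, and types $B_3,D_4,D_5,D_7$ in rows 5–8. In its standard orthonormal basis $f_i$, the coordinates of $\Lambda$ are $\rho_i=c+1-i$.

We have $|\zeta|=1$ and $\theta=\zeta+f_1$. The roots with $(\beta,\zeta)=1$ are the $\zeta\pm f_i$, together with $\zeta$ when $\Sigma$ has type $B$. Put $\gamma=\zeta-f_1$. Then
$$\lambda^{(1)}=\lambda-\gamma,\qquad\lambda^{(2)}=\lambda-2\zeta,\qquad \ell_2=(\Lambda,\zeta)-1=\ell_1+c,\qquad r=2.$$

Let $x>\ell_1$ and $t=\ell_2+1-x$. In row 4, assume also $x\ge\ell_2-\frac12$. We claim that
$$S(x)=\begin{cases}\chi(\lambda-2t\zeta)&t\in\mathbb Z_{>0},\\0&\text{otherwise.}\end{cases}\tag{8}$$

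The root $\zeta\pm f_i$ has $n=t\pm\rho_i$ and replaces $\rho_i$ by $\mp t$. Since $t<c+1$, its term vanishes unless the sign is $+$ and $\rho_i=t>0$. In that case the term is $\chi(\lambda-2t\zeta)$ if $\Sigma$ has type $D$, and its negative if $\Sigma$ has type $B$. In type $B$, the root $\zeta$ adds $\chi(\lambda-2t\zeta)$ whenever $2t\in\mathbb Z_{>0}$. These terms sum to (8).

It remains to show that the other roots contribute nothing. By (3), we may ignore $n=1$.

- **Row 4.** The other roots lie in $\Sigma$. Short ones give no term. For long ones, $0<x-y<z$ in (6), so an entry repeats.
- **Rows 5–8, with $(\beta,\zeta)=0$.** Here $(\Lambda,\beta)\le\ell_1$, so there is no term.
- **Row 5, with $\beta=\frac12(1,\pm1,\pm1,\pm1)$.** The inequality $x\ge m+\frac52$ leaves only the signs $+++$ with $n=2,3$, and $++-$ with $n=2$. The resulting $\Sigma$-coordinates are $(\frac32,\frac12,-\frac12)$, $(1,0,-1)$ and $(\frac32,\frac12,\frac32)$. All are singular.
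- **Rows 6–8, with $(\beta,\zeta)=\frac12$.** The projection of $\beta$ to $\Sigma$ is $\frac12\sum\pm f_i$. Let $D$ be the sum of the $\rho_i$ carrying a minus sign. Apply (7), with $\delta=c+1$, to the highest $\Sigma$-conjugate of $\beta$. This gives $n+D\le c-2$. Let $kn$ be the largest multiple of $n$ that is zero or carries a minus sign. Then $(k+1)n\le c-2$ carries a plus sign. In $\Lambda-n\beta$ both coordinates have absolute value $(k+\frac12)n$, so the term vanishes.

This proves (8), and hence (i).

For (ii) in row 4, the weight $(m-1,0,\dots,0,-1)$ is conjugate to $\lambda-\alpha_1$. It is a $\mathfrak{gl}_N$-type, because all weights satisfy $\sum|\mu_i|\le m$. By Proposition 6, unitarity forces $\ell\ge m+N-2\geq\ell_2-\frac12$. For $N=2$ this inequality is automatic.

So in every row we may use (8) for all $x\ge\ell$, and we have $\ell_2<2\ell$. Terms with $t\ge2$ have $\Delta=2tx>2\ell_2$. Lemma 4(b) gives (ii).

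### 4.4 Rows 9–10

Write $\lambda=m\omega$, and let $\mathfrak k$ be the Levi subalgebra fixing $\omega$. Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal roots, starting from the lowest. Then $\lambda^{(k)}=\lambda-\gamma_1-\dots-\gamma_k$, which gives the table.

For $x>\ell_r$, the classical scalar generalized Verma module of highest weight $(m-x)\omega$ is irreducible [Wa]. By Jantzen's criterion [Hu, §9.13], the terms of $S(x)$ from roots outside $\mathfrak k$ cancel. Roots of $\mathfrak k$ have height at most $7$ in row 9 and $11$ in row 10, so their terms have $n\le1$. This proves (i).

The first gap is excluded by restricting to $D_5$ or $D_6$ and using row 4.

For the second gap in $E_7$, let $\ell>m+4$. Let $\mathfrak l=\theta^\perp$, of type $D_6$, with highest root $\gamma_2$. The face $(\mu,\theta)=m$ of $V(\lambda)$ is $V_{\mathfrak l}(m\epsilon_1)$, which is simple by row 4. By Weyl invariance, the radical of $V(\lambda)$ has no weight with $(\mu,\gamma_2)=m$.

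Classically, $\chi(\lambda)$ has an $\mathfrak l$-constituent $\nu=(m-1,1,0,0,0,0)$. Indeed, $\mathbf{56}$ restricts to $\mathbf{12}+\mathbf{12}+\mathbf{32}$. So the adjoint module of $D_6$ occurs twice in $S^2\mathbf{56}=V(2\omega_7)\oplus\mathfrak e_7$, and only once in $\mathfrak e_7$. Cartan multiplication by highest vectors gives the assertion for all $m\ge2$.

By specialization, $V_\ell(\lambda)$ has a nonzero singular vector of weight $\nu$. It survives in $L(\lambda)$, because $(\nu,\gamma_2)=m$. By Proposition 6, unitarity forces $\ell\ge\ell_1(\nu)=m+8$. This completes the proof of Proposition 7. ∎

## 5. The isolated points

**Proposition 8.** *If $m\geq2$ and $\ell=\ell_k>m$ for some $k<r$, then $L(\lambda)$ is unitary.*

Rows 4 and 9 have no such point.

### 5.1 Rows 1–3

The idea is to increase the rank until every weight space is controlled by repeated first-level branching, where Lemma 3 determines all the signs.

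Fix $p$, and write $\ell=\ell_*+cK$ with $K\in\mathbb Z_{\ge0}$. We let the rank $N$ vary. Call a dominant weight *boxed* if its coordinates lie in $[-p,p]\cap(p+\mathbb Z)$. Call a boxed weight *good* if $e\le K$, and *bad* otherwise. By (5), our weight is good.

For a $\mathfrak g_N$-module $X$, let $RX$ be the sum of its weight spaces with first coordinate $p-1$. This is a $\mathfrak g_{N-1}$-module.

Let $\kappa$ be boxed with $\kappa_1=\kappa_2=p$. Its *neighbours* are the boxed constituents of the natural $\mathfrak g_{N-1}$-module tensored with $\chi(\kappa_2,\dots,\kappa_N)$. Classical branching gives
$$R\chi(\kappa)=\sum_{\nu\text{ a neighbour of }\kappa}\chi(\nu).\tag{9}$$
Passing to a neighbour changes $e$ by at most $1$. If $\kappa_2<p$, no weight of $\chi(\kappa)$ has two coordinates equal to $p$.

**Lemma 9.** *Let $\lambda$ be good, with at least four coordinates equal to $p$, and in type $A$ also four equal to $-p$. Then $RL(\lambda)$ is an orthogonal direct sum of modules $L(\nu)$, where each $\nu$ is a good neighbour and each highest vector has positive norm.*

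*Proof.* **Step 1: a bound on $\Delta$.** Suppose $\kappa<\lambda$ shares a neighbour with $\lambda$, and $\nu,\nu'$ are neighbours of $\lambda$. We claim
$$\Delta(\lambda,\kappa)<2\ell,\qquad\Delta(\nu',\nu)<2\ell.\tag{10}$$
In type $A$ both numbers are at most $\Lambda_a-\Lambda_{N-b+1}-1=\ell_1(\lambda)\le\ell$.

In the other types put $H=|\Lambda_a|$. Only coordinates of index at least $a$ can change in one step, and only those of index at least $a-1$ in a second step. Expanding the squares bounds both numbers by $2H(\epsilon_1,\epsilon_1)$. In types $B,D$ this equals $\ell_1(\lambda)$. In type $C$ it equals $p+N-a+1$, which is less than $2p+e(\lambda)\le2\ell$. This proves (10).

**Step 2: coefficients.** Lemma 3, together with (3), (5) and (10), gives three facts.

(α) *If $\nu'$ is a good neighbour, no other neighbour $\nu$ occurs in the composition series of $V(\nu')$, or in the Weyl expansions of $\operatorname{ch}L(\nu')$ and $\mathcal N(\nu')$.* An occurrence would force $e(\nu')=K$ and $\nu=\nu'^{(1)}$. Then $e(\nu)=K+2$, which is impossible for a neighbour.

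(β) *A bad neighbour has coefficient zero in $\operatorname{ch}RL(\lambda)$.* Bad neighbours exist only if $e(\lambda)=K$. Then only $\chi(\lambda)-\chi(\lambda^{(1)})$ contributes to their coefficients. By the description of $\lambda^{(1)}$ in §4.1, every bad neighbour of $\lambda$ is also a neighbour of $\lambda^{(1)}$.

(γ) *A good neighbour has coefficient zero in $\mathcal N(RL(\lambda))$.* Only the term $\chi(\lambda^{(1)})$ of $\mathcal N(\lambda)$ could contribute, and only if $e(\lambda)=K$. But then all neighbours of $\lambda^{(1)}$ are bad.

**Step 3: decomposition.** Let $Y\subset RL(\lambda)$ be a maximal orthogonal sum of nondegenerate simple submodules whose highest weights are good neighbours. Suppose $Y^\perp\neq0$, and let $\nu$ be a maximal weight of $Y^\perp$. It is a type, hence a neighbour. By (α) and (β), it is good.

A non-null vector of weight $\nu$ in $Y^\perp$ generates a quotient of $V(\nu)$. If the radical of this quotient were nonzero, it would contain a singular vector. The weight of that vector would be another neighbour, contradicting (α). So the quotient is simple and nondegenerate, contradicting maximality. Hence $Y=RL(\lambda)$.

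By (α), the coefficient of $\chi(\nu)$ in $\mathcal N(Y)$ counts the summands $L(\nu)$ with negative highest vector. By (γ), there are none. ∎

Now let $\lambda$ be our good weight and let $\mu$ be a weight of $L(\lambda)$. Put $j=\sum_i(p-\mu_i)$. Prefix $2j+4$ coordinates $p$ to both $\lambda$ and $\mu$. In type $A$, also append $2j+4$ coordinates $-p$. The resulting weight $\tilde\lambda$ is good, and $L(\lambda)_\mu=L(\tilde\lambda)_{\tilde\mu}$ isometrically.

Lower the first $j$ new coordinates to $p-1$, one at a time. At each step, raise by $1$ an original coordinate that is still below $p$. This produces
$$\mu'=\big((p-1)^j,p,\dots,p\big),$$
followed by the appended coordinates in type $A$. By Lemma 4(c), it suffices to prove that $L(\tilde\lambda)_{\mu'}$ is positive.

Apply Lemma 9 $j$ times. Then $R^jL(\tilde\lambda)$ is an orthogonal sum of simple modules with boxed highest weights and positive highest vectors. The remaining coordinates of $\mu'$ all equal $\pm p$, so they form a vector of maximal length in the box. Its weight space therefore consists of highest vectors, and is positive.

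### 5.2 Rows 5–8

Here $\ell=\ell_1$. Keep the notation of §4.3. Let $\mathfrak l=\theta^\perp$, which omits the node $\alpha_j=f_1-f_2$. It has type $C_3,A_5,D_6$ or $E_7$, and its highest root is $\gamma$. Every type $\nu$ satisfies
$$(\nu+\rho,\gamma)\le m+(\rho,\gamma)=\ell+1.$$
So $L_{\mathfrak l}(\nu)$ is unitary by Lemma 4(a). By Lemma 5(a), it suffices to show that $\lambda$ is the only dominant type.

Put $\xi(\mu)=(\mu,\theta-\gamma)$. Then $\xi(\lambda)=0$. Also $\xi\ge0$ on dominant weights and on roots with $\alpha_j$-coefficient $1$. By Lemma 5(b), it is enough to show that $\xi<0$ on every type of level one.

The classical constituents of level one have multiplicity one. They have the form $\lambda-\beta$, where $\beta-\alpha_i$ is not a root for any node $i\ne j$ of $\Sigma$. If $\xi(\beta)=0$, then $(\beta,\zeta)=1$, and this condition forces $\beta=\zeta-f_2$. So we need only exclude
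$$\nu=\lambda^{(1)}-\alpha_j.$$

By Lemma 3, $\lambda^{(1)}$ is a maximal weight of the radical of $V(\lambda)$. Let $u\neq0$ be a vector of that weight in the radical. Since $(\lambda^{(1)},\alpha_j)=1$, the vector $F_ju$ is a nonzero $\mathfrak l$-singular vector of weight $\nu$ in the radical.

Suppose $\nu$ were a type of $L(\lambda)$. The coinvariants of $V(\lambda)$ at $\nu$ have dimension at most one, so $F_ju$ would vanish in them. It would then lie in the $\mathfrak l$-submodule generated by higher weights. Hence $L_{\mathfrak l}(\nu)$ would occur in a Weyl factor $V_{\mathfrak l}(\nu')$ of level one, with $\nu'=\lambda-\beta'>\nu$. By Lemma 3(a), $\Delta(\nu',\nu)\ge\ell$.

On the other hand, $\Delta(\lambda,\nu)=\ell+1$. The support of $\beta'$ joins $j$ to a node where $\lambda$ is nonzero, so it contains two long nodes and a further node. Thus $\Delta(\lambda,\nu')>1$ and $\Delta(\nu',\nu)<\ell$, a contradiction.

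### 5.3 Row 10

Here $\lambda=m\omega_7$ and $\ell=m+4$. The classical $E_6$-constituents [Sch, FK] have highest weights
$$\lambda-\sum_{i=1}^3m_i\gamma_i,\qquad m\ge m_1\ge m_2\ge m_3\ge0.$$
Their restrictions to $E_6$ are $(m_1-m_2)\omega_6+(m_2-m_3)\omega_1$.

A type with $m_3=0$ is a $D_5$-type of $L_{D_6}(m\epsilon_1)$. By (2) and (8), that module has character $\chi(m\epsilon_1)-\chi((m-2)\epsilon_1)$. The $D_5$-Weyl modules involved are all simple by Proposition 7. Subtracting the two branching rules shows that $m_2=0$ or $m_1=m$.

By Lemma 5(b), every type is reached from $(0,0,0)$ through types, increasing one $m_i$ at a time. So every type has $m_2=0$ or $m_1=m$.

Since $w_0=-1$, the Chevalley involution preserves $L(\lambda)$. It acts on types by
$$(m_1,m_2,m_3)\mapsto(m-m_3,\ m-m_2,\ m-m_1).$$
The only possible types are therefore $(k,0,0)$, $(m,k,0)$ and $(m,m,k)$.

The corresponding $E_6$-modules are trivial, minuscule, or unitary by row 9 and §5.2. Each of these weights is conjugate to $\lambda-k\alpha_7$, whose weight space is positive. Lemma 5(a) completes the proof of Proposition 8. ∎

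## 6. Proof of Theorem 1

By shifting weights, we may assume all $\varepsilon_i=1$. Propositions 6–8 and Lemma 4(a) settle every $\lambda\in P^+$ with $2\le m<\ell$.

### 6.1 The case $m=1$

Minuscule modules are unitary by Weyl invariance.

For the highest short root of $B_N$, $G_2$ or $F_4$, only the zero weight space needs checking. Put $[2]=2\cos(\pi d/\ell)$, where $d=d_\beta$ for a short root $\beta$. For $B_N$ and $G_2$ the Gram matrix is $([2])$, which is positive. For $F_4$ it has eigenvalues $[2]\pm1$, which gives the condition $\ell\ge3/2$.

For $C_N$ with $N\ge3$ and $\lambda=\omega_a$, the $\mathfrak{gl}_N$-constituents are $(1^i,0^{N-a},(-1)^{a-i})$. All are conjugate to $\lambda$. Lemma 5(a) reduces the question to row 1 at parameter $2\ell$, and this gives the stated set.

### 6.2 Arbitrary highest weights

Let $L_\ell(\lambda)$ be unitary, with highest vector $v$. Rescale the generators by positive numbers so that $[E_i,F_i]=s((\mu,\alpha_i))$. Put $a_i=(\lambda,\alpha_i)$. Since $s(a_i)\ge0$, a shift by $2\ell P^\vee$ arranges that $0\le a_i\le\ell$.

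We first show that
$$(\mu,\alpha_i)\le\ell\quad\text{for every weight }\mu\text{ and every }i.\tag{11}$$
A maximal counterexample $\mu$ has $\ell<(\mu,\alpha_i)\le\ell+1$, and its weight space is killed by $E_i$. Applying $F_i$ then gives a vector of negative norm, which is impossible.

Let $p_i$ be maximal with $F_i^{p_i}v\ne0$. For $j$ adjacent to $i$, (11) gives
$$a_j+p_i\max(d_i,d_j)\le\ell.\tag{12}$$
The norm of $F_i^nv$ is a positive multiple of $\prod_{k=1}^n s(kd_i)\,s(a_i-(k-1)d_i)$. Since $p_id_i\le\ell$, each node is of one of three kinds:

- **(I)** $a_i=p_id_i<\ell$.
- **(II)** $a_i=\ell$ and $p_i=0$.
- **(III)** $\ell=(p_i+1)d_i$ and $a_i\in(\ell-2d_i,\ell)\setminus d_i\mathbb Z$.

**A node of kind (II).** Suppose such a node exists and some $p_k>0$. Take a shortest path from a node with $p_k>0$ to a node $i$ of kind (II). Apply the lowering operators along this path, stopping just before $i$. The result is nonzero and violates (11). So the module is one-dimensional.

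**All nodes of kind (I).** Then $\lambda\in P^+$, and the module is the one studied in Section 2. Weyl invariance and (11) give $m\le\ell$.

Suppose $m=\ell$. Then $\ell\ge3$, and Proposition 6 forces $\sigma=0$. Hence $(\lambda,\alpha)\in\ell\mathbb Z$ for all roots with $(\alpha,\theta)>0$. These roots generate the root lattice, so every $a_i$ is zero, a contradiction. Thus $m<\ell$, and this case has been settled.

**A node $i$ of kind (III).** Let $j$ be adjacent to $i$. By (12), $d_j\le d_i$. Renormalize this rank two subsystem so that $d_i=1$. Its parameter, still written $\ell$, is an integer at least $3$. Put $a=a_i$.

By (12), $p_j\le1$, so $a_j=p_jd_j$. The norm formula also shows:

$(*)$ If a nonzero weight vector is killed by $E_i$, then its value of $(\mu,\alpha_i)$ lies in $(\ell-2,\ell)+2\ell\mathbb Z$.

If $d_j=\frac13$, the nonzero vectors $F_j^{p_j+1}F_iv$ and $F_j^{p_j+3}F_iv$ are killed by $E_i$. Their values differ by $2$, contradicting $(*)$.

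If $p_j=1$, then $a<\ell-1$ by (12). The vectors $F_iF_jv$ and $F_jF_iv$ have Gram determinant
$$s(1)\,s(a)\,s(d_j)\,s(a+d_j+1).$$
If this were nonzero, some combination of them would be killed by $E_i$ and have value $a-1$, contradicting $(*)$. So $a=\ell-1-d_j$. Since $a\notin\mathbb Z$, we get $d_j=\frac12$.

If $p_j=0$ and $d_j=1$, the nonzero vector $F_j^2F_i^2v$ is killed by $E_i$ and has value $a-2$. This contradicts $(*)$.

If $p_j=0$ and $d_j=\frac12$, let $u$ be the unit vector along $F_jF_iv$. The vectors $F_iF_ju$ and $F_jF_iu$ have Gram matrix
$$s(1)\begin{pmatrix}s(a)&s(a-1)\\ s(a-1)&s(a)+s(a-1)+s(a-2)\end{pmatrix}.$$
Its determinant is $s(1)^2s(a-1)\big(s(a)+s(a+1)\big)$. Both vectors have value $a-2$, and $E_i$ maps them into a line. So $(*)$ forces the determinant to vanish, which gives $a=\ell-\frac12$.

Every node adjacent to $i$ is therefore short, with $d_j=\frac12$. So $\mathfrak g=C_N$, $i=N$, and
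$$(a_{N-1},a_N)=(0,\ \ell-\tfrac12)\quad\text{or}\quad(\tfrac12,\ \ell-\tfrac32).$$
Suppose $p_k>0$ for some $k\le N-2$, and take the largest such $k$. Then $F_{N-2}\cdots F_kv$ generates a unitary $C_2$-module with parameters $(a_{N-1}+\frac12,a_N)$, which we have just excluded. So $\lambda$ is one of the two weights in Theorem 1(2).

### 6.3 The two remaining modules are unitary

They are truncations of the $q$-oscillator modules of [Ha]. Take an orthonormal basis $|k_1,\dots,k_N\rangle$ with $0\le k_i<2\ell$, of weight $\sum_i(\ell-\frac12-k_i)\epsilon_i$. Let $b_i$ lower $k_i$ by one, with coefficient $\sqrt{s(k_i/2)}$. Put
$$E_i=b_ib_{i+1}^*\quad(i<N),\qquad E_N=b_N^2,\qquad F_i=E_i^*.$$
Then $[E_i,F_j]=0$ for $i\ne j$, and
$$[E_i,F_i]=s(\tfrac12)\,s\big(\tfrac{k_{i+1}-k_i}2\big)\quad(i<N),\qquad[E_N,F_N]=s(1)\,s(\ell-\tfrac12-k_N).$$
After positive rescaling, these are the relations that determine the contravariant form. The vectors $|0,\dots,0\rangle$ and $|0,\dots,0,1\rangle$ are singular and have the required weights. This proves Theorem 1. ∎

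## 7. Proof of Theorem 2

**(a)** Fix a weight space, and consider the Gram matrix of the monomials in the $F_i$ applied to the highest vector. It is analytic in $1/\ell$ and tends to the classical matrix. So quantum unitarity implies classical unitarity.

Conversely, suppose $L(\eta)$ is unitary and $\eta\ne0$. Drinfeld's isomorphism $U_h\mathfrak g\cong U\mathfrak g[[h]]$, which fixes the Cartan subalgebra [Dr], deforms $L(\eta)$ with the same character. So the rank of each quantum Gram matrix is at most its classical rank. Each fixed matrix is therefore positive semidefinite for large $\ell$.

Put $\lambda=\eta+\ell\omega_j$. Classical unitarity gives $(\eta,\theta)<0$. So for large $\ell$ in the progression we have $\lambda\in P^+$ and $2\le m<\ell$, and (4) gives $\ell_1<2\ell$.

Suppose $\ell\notin\mathcal W(\lambda)$. Sections 3 and 4 then detect non-unitarity by Lemma 3(c) or Lemma 4(b), applied to $\lambda$ or to a Levi type at bounded depth below $\lambda$. In each case the negative vector lies at a depth bounded independently of $\ell$. For large $\ell$ this contradicts the previous paragraph. Hence $\ell\in\mathcal W(\lambda)$, and Theorem 1 applies.

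**(b)** We may discard the one-dimensional modules, which are trivial for large $\ell$; the assertion concerns nontrivial modules. By Theorem 1 and §6.3, all weights $\mu$ of each remaining module satisfy
$$|(\mu-\ell z,\alpha)|<\ell\quad\text{for every root }\alpha,$$
where $z\in P^\vee$ and $(-1)^{(z,\alpha_i)}=\varepsilon_i$. In particular $z\ne0$.

The bounded weight forces $|(z,\alpha)|\le1$ for large $\ell$. So $z$ is conjugate to a minuscule coweight. The real form is therefore Hermitian, and $z$ generates the centre of $\mathfrak k$. Pass to a subsequence on which $z$ is constant. Then $(\mu,\alpha)>0$ whenever $(z,\alpha)=1$. The sum of these roots is a positive multiple of $z$, so $(\mu,z)>0$. ∎
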